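\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
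\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Zariski-dense subgroups with the same eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad and Rapinchuk determined when weakly commensurable arithmetic groups are commensurable. We treat the opposite extreme. Let $\Gamma$ be a generic free subgroup or a generic surface subgroup of an adjoint simple complex algebraic group, of any type. We prove that every finitely generated Zariski-dense subgroup of an adjoint simple group that is weakly commensurable to $\Gamma$ is commensurable to $\Gamma$. In particular, for almost every closed Riemann surface of genus at least $3$, the length-commensurable surfaces are exactly its finite covers.
\end{abstract}
\maketitle

\section{Introduction}

Two semisimple elements of adjoint complex algebraic groups are \emph{weakly commensurable} if the multiplicative groups generated by their adjoint eigenvalues meet nontrivially. Two subgroups are weakly commensurable if every semisimple element of infinite order in either one is weakly commensurable to such an element of the other. Prasad and Rapinchuk \cite{PR09} introduced this relation in order to study lengths of closed geodesics. The basic question about it is:
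\begin{equation}\label{ques}
\parbox{4.25in}{\emph{Which finitely generated Zariski-dense subgroups are determined up to commensurability by their weak commensurability class?}}
\end{equation}
For Fuchsian groups, this asks whether a hyperbolic surface $X$ is determined up to commensurability by the set $\Q\cdot L(X)$ of rational multiples of the lengths of its closed geodesics. The problem of quaternion algebras with the same subfields, studied by Garibaldi and Saltman \cite{GS}, arose as a first step towards that question; see \cite[\S2]{CRR15}.

For arithmetic groups, \eqref{ques} is well understood through the work of Reid \cite{Reid}, Prasad--Rapinchuk \cite{PR09}, Garibaldi--Rapinchuk \cite{GR} and others. For other groups, the known results recover invariants of the commensurability class rather than the class itself. Weak commensurability determines the trace field, and it determines the type apart from the ambiguity between $B_n$ and $C_n$ \cite{PR09}. For a Fuchsian group it determines the quaternion algebra up to finitely many possibilities \cite[Th.~10.3]{CRR}. We recover the class itself for almost all free groups and surface groups.

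\begin{thm}\label{MT}
Let $\Pi$ be a free group of finite rank $\ge 2$ or the fundamental group of a closed orientable surface of genus $\ge 2$. Let $G$ and $G'$ be adjoint simple algebraic groups over $\C$, and let $\Gamma\subset G(\C)$ be the image of a generic representation of $\Pi$. If a finitely generated Zariski-dense subgroup $\Delta\subset G'(\C)$ is weakly commensurable to $\Gamma$, then there is an isomorphism $\alpha\colon G\to G'$ such that $\alpha(\Gamma)\cap\Delta$ has finite index in both $\alpha(\Gamma)$ and $\Delta$.
\end{thm}

Here is the meaning of ``generic''. Let $\Gt$ be the simply connected cover of $G$, with its split $\Q$-structure. The variety $\Hom(\Pi,\Gt)$ is irreducible (for surface groups, see \cite{Li}). A complex point of it is \emph{generic} if it lies on no proper subvariety defined over $\Qb$. Such representations are faithful and have Zariski-dense image. Almost every tuple of two or more elements in a connected real form of $\Gt$ is generic, as is almost every point of Teichm\"uller space.

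\begin{cor}\label{surf}
Let $X$ be a closed hyperbolic surface of genus $g\ge2$, lying outside a certain countable union of proper analytic subsets of Teichm\"uller space. Let $Y$ be any complete orientable hyperbolic surface with finitely generated fundamental group. If $\Q\cdot L(X)=\Q\cdot L(Y)$, then $X$ and $Y$ are commensurable. If moreover $g\ge3$, then $Y$ is a finite cover of $X$.
\end{cor}

The closest earlier result is Wolpert's theorem that a generic surface is determined by its length spectrum with multiplicities \cite{Wol}; see \cite{BLS} for a recent proof and some variations. In that setting the genus of $Y$ is fixed, and a geodesic of $X$ has only finitely many possible partners in $Y$. Neither is true here: the topology of $Y$ is arbitrary, and a partner may be longer by an arbitrary rational factor. I do not know whether Corollary \ref{surf} extends, as far as commensurability is concerned, to every closed surface.

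We prove the theorem for $\PGL_2$ in \S\S\ref{twist.sec}--\ref{pgl2.sec}. Twisting $\Gamma$ along a simple closed curve $c$ turns all traces of $\Gamma$ and $\Delta$ into Laurent polynomials. We then study the partners in $\Delta$ of elements $c^{N_1}b_1\cdots c^{N_r}b_r$. The unknown rational factor is removed by extracting a root of the partner, and what makes the root integral is that the quaternion algebra of $\Gamma$ ramifies at many real places. The general case is reduced to $\PGL_2$ in \S\S\ref{words.sec}--\ref{main.sec}.

\subsection*{Notation}
For a semisimple element $g$, we write $E(g)$ for the subspace of $\C^\times\otimes\Q$ spanned by the eigenvalues of $\Ad g$. The eigenvalues of a nontrivial $\gamma\in\Gamma$ generate a torsion-free group (Lemma \ref{mono}). So $\gamma$ and $\delta$ are weakly commensurable if and only if $E(\gamma)\cap E(\delta)\neq0$, in which case we call them \emph{partners}. This condition is insensitive to powers, so we may always replace $\Delta$ by a subgroup of finite index.

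We use two results of Prasad and Rapinchuk on finitely generated Zariski-dense subgroups of simple groups.
\begin{enumerate}
\item[(PR1)] If two such subgroups are weakly commensurable, then the ambient groups have the same rank, and the adjoint traces of the two subgroups generate the same field \cite[Ths.~1, 2]{PR09}.
\item[(PR2)] If $\Delta\subset G'(F)$ with $F$ finitely generated, then some coset of a finite-index subgroup of $\Delta$ consists of \emph{$F$-generic} elements \cite{PR03, PR17}. These are the regular semisimple elements such that the Galois group of $F$ acts on the characters of their maximal torus through a group containing the Weyl group.
\end{enumerate}

We put $D(x)=\diag(x,x^{-1})$. The polynomials $P_n$ and $Q_n$ are defined by $P_n(z+z^{-1})=z^n+z^{-n}$ and $Q_n(z+z^{-1})=(z^n-z^{-n})/(z-z^{-1})$.

\section{An example}

\begin{eg}
Finite generation of $\Delta$ cannot be dropped from Theorem \ref{MT}. The subgroup of $\Gamma$ generated by all $n$-th powers is Zariski-dense and weakly commensurable to $\Gamma$. For large odd $n$ it has infinite index, by the Novikov--Adian theorem.

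Some hypothesis on $\Gamma$ is needed too. Over a number field, there are division algebras of degree $>2$ with the same maximal subfields that are neither isomorphic nor anti-isomorphic. They give arithmetic groups that are weakly commensurable but not commensurable \cite[Example 6.5]{PR09}.
\end{eg}

\section{Twisting along a curve}\label{twist.sec}

\emph{From here to the end of \S\ref{pgl2.sec}, we take $G=G'=\PGL_2$}, and conjugates of generic representations $\Pi\to\SL_2(\C)$ are also called generic. The characters of any two of these differ by an automorphism of $\C$.

Write $\Pi=\pi_1(\Sigma)$, where $\Sigma$ is a compact oriented surface of positive genus. Let $c$ be a nonseparating simple closed curve on $\Sigma$. Then $\Pi$ is an HNN extension of $H=\pi_1(\Sigma\setminus c)$, with a stable letter $s$ such that $c$ and $s^{-1}cs$ lie in $H$.

The convex cocompact Fuchsian representations uniformizing $\Sigma$ form an open set of smooth real points of $\Hom(\Pi,\SL_2)$, so generic representations are dense among them. After applying an automorphism of $\C$ and conjugating, we may therefore assume that our representation $\rho$ is one of them, and that $\rho(c)=D(\mu^{-1})$ with $\mu>1$. We identify $\Pi$ with its image.

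Let $k$ be the algebraic closure in $\R$ of the field generated by the entries of $\rho$, and put $\cO=k[x,x^{-1}]$. Define $\rho_x\colon\Pi\to\SL_2(\cO)$ by
\[
\rho_x(h)=h\quad(h\in H),\qquad \rho_x(s)=D(x)\,s .
\]
For real $x>0$ this is the Fenchel--Nielsen twist of $\rho$ along $c$, so it is convex cocompact.

For a nonconstant $f\in\cO$, let $\nu(f)$ be the logarithm of the absolute value of the product of its highest and lowest coefficients. If the geodesic of $\gamma\in\Pi$ does not cross $c$, then $\tr\rho_x(\gamma)$ is constant. If it crosses $c$ exactly $l>0$ times, then $\rho_x(\gamma)$ is conjugate to $\pm D(x)p_1\cdots D(x)p_l$, where $p_j$ records the relative position of two consecutive lifts of $c$ crossed by the axis. The diagonal entries of $p_j$ have product $\cosh^2(d_j/2)$, with $d_j$ the distance between these lifts. Hence:
\begin{equation}\label{sym}
\parbox{4.25in}{every nonconstant trace $f$ has opposite highest and lowest exponents, and $\nu(f)\ge0$.}
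\end{equation}

\begin{lem}\label{unitary}
Some diagonal representation $\Pi\to\SU(2)$ is a limit of generic representations $u\colon\Pi\to\SU(2)$ with $u(c)$ diagonal.
\end{lem}

\begin{proof}
Map $\Pi$ onto a nonabelian free group so that $c$ goes to a basis element. A diagonal unitary representation of this quotient with $c\not\mapsto\pm1$ is a limit of irreducible unitary ones. These are smooth points of $\Hom(\Pi,\SL_2)$, and near each of them the unitary representations form a Zariski-dense real analytic manifold. So they are limits of generic unitary representations. A small conjugation makes $u(c)$ diagonal.
\end{proof}

\begin{lem}\label{family}
After passing to a subgroup of finite index, lifting and conjugating, $\Delta$ is a torsion-free subgroup of $\SL_2(\R)$, and there is a representation $\tau_x\colon\Delta\to\SL_2(\cO)$ such that:
\begin{enumerate}
\item $\tau_1$ is the inclusion;
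\item every $\delta\ne1$ has a partner, and whenever $\gamma$ and $\delta$ are partners, we have $\tr\tau_x(\delta^m)=\tr\rho_x(\gamma^n)$ for some $m,n>0$;
\item the traces of $\tau_x$ satisfy \eqref{sym}; and
\item $\tau_x$ is faithful and convex cocompact for all real $x>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift a finite-index subgroup of $\Delta$ to a torsion-free subgroup of $\SL_2(\C)$, and pass to the subgroup generated by squares. By (PR1) and \cite[\S3.5]{MR}, the traces of $\Delta$ now lie in the field $K$ generated by the traces of $\rho$. An automorphism of $\C$ that makes $\rho$ unitary sends all traces of $\Delta$ into $[-2,2]$, so it makes $\Delta$ bounded. Therefore every $\delta\neq1$ is semisimple and has a partner. Partners satisfy a relation $P_m(\tr\delta)=P_n(\tr\gamma)$ in $K$.

As $\rho$ is generic, $\tr\rho(\gamma)\mapsto\tr\rho_x(\gamma)$ defines an embedding $K\to k(x)$, and evaluation at $x=1$ undoes it. Transporting $\Delta$ by this embedding, we get a representation $\tau_x$ with traces in $k(x)$ that satisfies (2). By (2), these traces are integral over $\cO$, so they lie in $\cO$. The quaternion algebra spanned by $\tau_x(\Delta)$ over $k(x)$ is split, because a partner of $c$ has distinct eigenvalues in $k$. The $\cO$-span of $\tau_x(\Delta)$ is an order in this algebra, so it preserves a lattice, which is free. Thus we may take $\tau_x$ with values in $\SL_2(\cO)$. Then $\tau_1$ has the character of $\Delta$, which gives (1).

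Claim (3) follows from (2), since applying $P_n$ multiplies the extreme exponents and $\nu$ by $n$. For real $x>0$, claim (2) shows that $\tau_x(\delta)$ is hyperbolic for every $\delta\ne1$. A nonelementary subgroup of $\SL_2(\R)$ without elliptic elements is discrete, and (4) follows.
\end{proof}

\section{Discrete valuations: the two trees}\label{tree.sec}

We study $\Delta$ through the places $x=\infty$ and $x=0$, in the manner of Culler and Shalen \cite{CS}. It acts on the trees of $\SL_2$ over $k((1/x))$ and over $k((x))$. Being Zariski-dense, it preserves no end and no line in either. By \eqref{sym}, the translation length of $\delta$ is $2\deg\tr\tau_x(\delta)$ in both trees, and this is not always zero.

Let $\cT$ be the minimal invariant subtree at $\infty$. The quotient $\Delta\backslash\cT$ is finite. Minimal irreducible actions with the same length function are equivariantly isometric \cite{CM}, so there is an equivariant isomorphism $v\mapsto v'$ from $\cT$ to the minimal subtree at $0$.

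The edges at a vertex $v$ correspond to lines in $k^2$, which we call their \emph{directions}. The stabilizer $\Delta_v$ acts on this $k^2$ by reduction. An edge of $\cT$ is \emph{free} if its stabilizer is trivial. A \emph{turn} is a path in $\cT$ consisting of two distinct edges.

\begin{lem}\label{stab}
\begin{enumerate}
\item If a nonabelian subgroup $V\subset\Delta$ fixes a vertex $v$ of $\cT$, then $\tau_x(V)\subset\SL_2(k)$ in some basis of $\cO^2$. This basis spans the lattices $v$ and $v'$, and $V$ fixes no other vertex.
\item Edge stabilizers are cyclic and vertex stabilizers are finitely generated.
\item There is an $L$ such that no $\delta\neq1$ fixes a path of $L$ edges in $\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $V$ is Zariski-dense and has constant traces, so its $k$-span is a quaternion algebra over $k$. This algebra is split, because elements of $V$ have eigenvalues in $k$. As a module over it, $\cO^2$ is $k^2\otimes_k\cO$, which provides the basis. Since $V$ fixes no line in $k^2$, (1) follows.

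By (1), edge stabilizers are abelian, hence cyclic. This implies the second half of (2), as $\Delta$ is finitely generated.

A long path contains two edges $a$ and $ga$ pointing the same way along it, so that $g\in\Delta$ is hyperbolic on $\cT$. If $\delta\ne1$ fixes both, then $\delta$ and $g\delta g^{-1}$ commute. As $\Delta$ is a torsion-free Fuchsian group, $g$ and $\delta$ then have a common nontrivial power. This is impossible, and (3) follows.
\end{proof}

In particular, the reductions of $\Delta_v$ at $v$ and at $v'$ are convex cocompact Fuchsian groups, possibly elementary.

The fixed points of the matrices $\tau_x(\delta)$, $\delta\neq1$, are algebraic functions of $x$. Two distinct ones never meet for $x>0$, by Lemma \ref{family}(4). So \emph{their cyclic order does not depend on $x>0$}. They also define ends of the tree at $\infty$. An edge cuts them into two cyclic intervals, because balls in $k((1/x))$ are convex for the ordering in which $x$ is large.

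Let $\cP$ be the set of fixed points of the elements that are hyperbolic on $\cT$. It is dense in the limit set of $\Delta$, and it has infinitely many points on each side of each edge of $\cT$.

\begin{lem}\label{free}
\begin{enumerate}
\item The direction at $v$ of a free edge is not in the limit set of the reduction of $\Delta_v$. The same holds at $v'$.
\item There is a constant $C$ with the following property. If one period of the axis of $\delta$ in $\cT$ contains $t$ free edges, then for $x\ge C$ the hyperbolic translation length of $\tau_x(\delta)$ is at least $(t\log x)/C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The direction $p$ is fixed by no nontrivial element of $\Delta_v$, which settles the case of abelian $\Delta_v$. Otherwise, use the basis of Lemma \ref{stab}(1). If $p$ were a limit point, it would be approached from both sides by fixed points of $\Delta_v$, since the endpoints of the intervals of discontinuity are fixed points. Any $\xi\in\cP$ beyond the edge satisfies $\xi(x)\to p$ as $x\to\infty$. Constancy of the cyclic order forces $\xi(x)=p$ for all $x$. This cannot hold for infinitely many $\xi$. The argument at $0$ is the same.

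(2) Let $a$ be a free edge, cutting $\cP$ into $\cP^-$ and $\cP^+$. Map a Cayley graph of $\Delta$ equivariantly to $\cT$. Only finitely many of its edges have image passing through $a$, and every geodesic from $\cP^-$ to $\cP^+$ uses one of them. Hence the closures $\Lambda^\pm$ of $\cP^\pm$ in the limit set are disjoint. They are separated by two intervals of discontinuity, so the extreme points $\xi_1,\xi_2$ of $\Lambda^-$ and $\xi_3,\xi_4$ of $\Lambda^+$ are fixed points of elements of $\Delta$.

We claim that $\xi_3$, viewed as an end of the tree, lies on the positive side of $a$. This is clear if $\xi_3\in\cP$. Otherwise it is the attracting point of some $h$ with constant trace. The line joining the two fixed ends of $h$ is fixed pointwise, so it does not contain $a$. Take $\xi\in\cP^+$. Then $h^n\xi\in\cP^+$ for all large $n$, so $\xi$ lies on the positive side of all the edges $h^{-n}a$ with $n$ large. If the line were on the negative side of $a$, these positive sides would be pairwise disjoint. This proves the claim, and the other $\xi_i$ are treated alike. Consequently
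\begin{equation}\label{cross}
\frac{(\xi_2-\xi_1)(\xi_3-\xi_4)}{(\xi_3-\xi_1)(\xi_2-\xi_4)}=O(1/x).
\end{equation}
The constant is uniform in $a$, since there are finitely many orbits of edges.

Now let $a$ lie on the axis of $\delta$, oriented along it. Choose coordinates in which $\tau_x(\delta)$ has repelling point $0$ and attracting point $\infty$, and number the points so that $\xi_4<\xi_1\le0\le\xi_2<\xi_3$ (infinite values allowed). By \eqref{cross}, the ratio of $\min(|\xi_3|,|\xi_4|)$ to $\max(|\xi_1|,|\xi_2|)$ is at least a constant times $x$. So $\Lambda^-$ and $\Lambda^+$ are separated by an annulus centered at $0$ of logarithmic width at least $\log x-O(1)$. Edges of the axis that give different partitions of $\cP$ give disjoint annuli. Only boundedly many edges give the same partition, since no branch point of $\cT$ lies between them. Adding the widths over one period proves (2).
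\end{proof}

\begin{prop}\label{cost}
There is a $\Delta$-invariant real function $\kappa$ on turns such that:
\begin{enumerate}
\item if $\delta$ is hyperbolic on $\cT$, then $\nu(\tr\tau_x(\delta))$ is the sum of $\kappa$ over the turns in one period of its axis; and
\item for each $B$, only finitely many orbits of turns have $\kappa\le B$.
\end{enumerate}
Moreover, if $e\ne1$ fixes an edge at $v$, then the directions of that edge at $v$ and at $v'$ belong to different eigenvalues of $e$.
\end{prop}

\begin{proof}
Choose representatives for the orbits of vertices, and at each representative choose representatives for the orbits of outgoing edges. For a chosen edge $a$, choose $s_a\in\Delta$ carrying a chosen edge $\bar a$ to the reverse of $a$. Give each chosen vertex a lattice basis whose determinant is a power of $x$. In these bases the matrix of $s_a$, rescaled to have determinant $1$, has the form
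\[
x^{1/2}\bigl(\beta_a\alpha_{\bar a}+O(1/x)\bigr).
\]
Here the column vector $\beta_a$ spans the direction of $a$, and the row vector $\alpha_{\bar a}$ kills the direction of $\bar a$. Define $\beta'_a$ and $\alpha'_{\bar a}$ in the same way at $0$, using the same $s_a$.

An element $\delta$ that is hyperbolic on $\cT$ is conjugate to a product $g_1s_{a_1}\cdots g_ls_{a_l}$. Here $g_j$ stabilizes a chosen vertex, and the pairs $(\bar a_{j-1},g_ja_j)$ represent the turns of the axis. The highest coefficient of the trace is $\pm\prod_j\alpha_{\bar a_{j-1}}g_j\beta_{a_j}$, with $g_j$ acting by reduction. No factor vanishes, since the axis does not backtrack. There is a similar formula for the lowest coefficient. So (1) holds if we put
\[
\kappa(\bar b,ga)=\log|\alpha_{\bar b}\,g\,\beta_a|+\log|\alpha'_{\bar b}\,g\,\beta'_a|,
\]
provided this depends only on the double coset $\Delta_{\bar b}\,g\,\Delta_a$.

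Let $e\in\Delta_a$ have eigenvalues $\lambda$ on $\beta_a$ and $\lambda'$ on $\beta'_a$. The edge $a$ occurs in some product as above. Inserting $e^M$ before $s_a$ changes $\nu$ by $M\log|\lambda\lambda'|$. As $\nu\ge0$ for every $M\in\Z$, we have $|\lambda\lambda'|=1$. This shows that $\kappa$ is well defined and proves the last assertion.

For (2), fix $a$ and $\bar b$. Suppose that $g_1,g_2,\dots$ lie in distinct double cosets, each having minimal norm in its double coset. In each of the two reductions, a subsequence of $g_n/\|g_n\|$ tends to a matrix of rank one whose kernel and image lie in the limit set. The kernel is not the direction of $a$. If $a$ is free, this is Lemma \ref{free}(1). If not, minimality implies that the points $g_n^{-1}o$, for a base point $o$, project to a bounded part of the axis of $\Delta_a$, so they do not tend to an endpoint of that axis. Likewise the image is not the direction of $\bar b$. Therefore $\kappa(\bar b,g_na)=2\log\|g_n\|+O(1)$ along the subsequence, and this tends to infinity.
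\end{proof}

\begin{defn}
The \emph{axis} of a non-free edge is the axis of its stabilizer in the hyperbolic plane, for $x=1$. A \emph{corner} is a turn made of two non-free edges with different axes. We say that $\e\in\SL_2(\cO)$ \emph{carries} one turn to another if it does so in both trees.
\end{defn}

\begin{lem}\label{corner}
Suppose that $\e\in\SL_2(\cO)$ carries a corner to a turn with non-free edges. Then that turn is a corner, and $\e(1)$ maps the axes of the first corner to those of the second. The two corners determine $\e$ up to sign.
\end{lem}

\begin{proof}
Let $v$ be the middle vertex of the given corner. Its stabilizer is nonabelian, and we use the basis of Lemma \ref{stab}(1). An element of $\SL_2(\cO)$ that fixes $v$ and $v'$ is a constant matrix. By Proposition \ref{cost}, the directions at $v$ and $v'$ of an edge of the corner are the two eigenlines of its stabilizer. So the elements of $\SL_2(\cO)$ fixing this edge in both trees form the torus in $\SL_2(k)$ that contains its stabilizer. The two edges give different tori, which meet in $\{\pm1\}$. Conjugation by $\e^{-1}$ sends the stabilizers of the two image edges into these two tori. All three claims follow.
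\end{proof}

\section{Real places and roots}\label{root.sec}

A \emph{word} is a finite sequence $w=(b_1,\dots,b_r)$ of elements of the coset $sH$. Its \emph{value} is $b_1\cdots b_r$. For $N\in\Z^r$, put
\[
w(N)=c^{N_1}b_1\cdots c^{N_r}b_r,
\]
and let $f_N=\tr\rho_x(w(N))$. Explicitly,
\begin{equation}\label{fN}
f_N=\tr\bigl(D(x\mu^{-N_1})\,b_1\cdots D(x\mu^{-N_r})\,b_r\bigr).
\end{equation}
Let $A$ be the axis of $c$. Each $b_iA$ is a lift of $c$ different from $A$, so all entries of $b_i$ are nonzero. Thus $f_N$ has degree $r$, and $\nu(f_N)$ does not depend on $N$.

The next statement is modelled on the fact that closed spectral gaps force a Hill potential to have a shorter period; cf.~\cite{Ho}. Unitary Galois conjugates take the place of self-adjointness.

\begin{prop}\label{root}
Fix a nonempty word $w$, and let all $N_i$ be sufficiently large. If $\delta\in\Delta$ and $\tr\tau_x(\delta)=P_n(f_N)$ for some $n\ge1$, then $\tau_x(\delta)=\e^n$ for some $\e\in\SL_2(\cO)$ with trace $f_N$.
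\end{prop}

\begin{proof}
Write $f=f_N$. The eigenvalues of $\tau_x(\delta)$ are $z^{\pm n}$, where $z+z^{-1}=f$. So
\[
\e=\frac{\tau_x(\delta)+Q_{n-1}(f)}{Q_n(f)}
\]
has eigenvalues $z^{\pm1}$ and is an $n$-th root of $\tau_x(\delta)$ in $\SL_2(k(x))$. We must show that it has no pole in $\C^\times$. The roots of $Q_n$ are the numbers $2\cos(\pi j/n)$ with $0<j<n$. At each of them $z^n=\pm1$ and $Q_{n-1}=-z^n$. It therefore suffices to show that every zero $y\in\C^\times$ of $Q_n(f)$ is simple, and that $\tau_y(\delta)$ is semisimple.

The representation $\tau_y$ is reducible for only finitely many $y\in\C^\times$. For each of those, $|f_N(y)|\to\infty$ as $\min N_i\to\infty$, by \eqref{fN}. So we may assume that $\tau_y$ is irreducible at all zeros of $Q_n(f)$, whatever $n$ is.

Choose $u$ as in Lemma \ref{unitary} and an automorphism $\sigma$ of $\C$ that takes the character of $\rho$ to that of $u$. The representations $\sigma\rho$ and $u$ are conjugate by a matrix normalizing the diagonal torus. Hence, applying $\sigma$ to coefficients, $(\sigma\rho)_x$ is conjugate to a unitary representation whenever $|x|=1$. In particular, $\sigma f$ is real on the unit circle.

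As $u$ approaches a diagonal representation, \eqref{fN} shows that $\sigma f$ becomes as close as we like to a polynomial $\zeta x^r+\zeta^{-1}x^{-r}$ with $|\zeta|=1$. We choose $u$, depending on $N$ and $n$, so that each $\sigma f-2\cos(\pi j/n)$ changes sign $2r$ times on the circle. This accounts for all its zeros. Thus the zeros $y$ of $Q_n(f)$ are simple and satisfy $|\sigma y|=1$.

By Lemma \ref{family}(2), all traces of $\sigma(\tau_y(\Delta))$ lie in $[-2,2]$. This group is irreducible, so it is bounded and its elements are semisimple.
\end{proof}

\section{Chains of axes}\label{chain.sec}

For an oriented geodesic $A$ in the hyperbolic plane, let $h_A(t)\in\SL_2(\R)$ be the translation by $2t$ along $A$. A \emph{chain} $(A_1,\dots,A_r;\gamma)$ consists of oriented geodesics and an element $\gamma\in\SL_2(\R)$ such that $A_i$ and $A_{i+1}$ have no common endpoint for $1\le i\le r$, where $A_{r+1}=\gamma A_1$.

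\begin{lem}\label{chain}
Let $(A_1,\dots,A_r;\gamma)$ and $(B_1,\dots,B_l;\e)$ be chains, with $r\ge4$. Let $v_1,\dots,v_l$ be nonzero linear forms on $\R^r$ such that
\[
\tr\bigl(h_{A_1}(t_1)\cdots h_{A_r}(t_r)\gamma\bigr)=\tr\bigl(h_{B_1}(v_1(t))\cdots h_{B_l}(v_l(t))\e\bigr)
\]
for all $t\in\R^r$. Then there is a $g\in\PGL_2(\R)$ such that $g\gamma g^{-1}=\e^{\pm1}$ in $\PGL_2(\R)$, and such that for each $i$ there is a $j$ with $v_j=\pm t_i$ and $gA_i\in\{B_j,\e B_j\}$, ignoring orientations.
\end{lem}

\begin{proof}
Put $h(t)=D(e^t)$. Choose $p_i\in\SL_2(\R)$ carrying the axis of $h$ to $A_i$, with $p_{r+1}=\gamma p_1$, and put $a_i=p_i^{-1}p_{i+1}$. The product on the left is $p_1\bigl(\prod h(t_i)a_i\bigr)p_1^{-1}$. Likewise, the product on the right is conjugate to $\prod h(v_j)b_j$ by a constant matrix. No entry of any $a_i$ or $b_j$ is zero.

Both traces are exponential polynomials. The convex hull of the exponents is the cube $[-1,1]^r$ on the left, and it is the sum of the segments $[-v_j,v_j]$ on the right. So, after reorienting the $B_j$, each $v_j$ is a positive multiple of a coordinate. Let $J_i$ be the set of $j$ for which this coordinate is $t_i$. Then $\sum_{j\in J_i}v_j=t_i$.

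Fix $i$ modulo $r$, and take on both sides the coefficient of $\prod_{m\ne i,i+1}e^{t_m}$. On the left we get a monomial times $1+\alpha X+(\beta+\beta'X)Y$, where $X=e^{-2t_i}$ and $Y=e^{-2t_{i+1}}$. Here $\alpha\beta\beta'\ne0$, and $\beta'\neq\alpha\beta$ because $\det a_i\ne0$. By Eisenstein's criterion, this polynomial stays irreducible when we adjoin roots of $X$ and $Y$. It also stays irreducible when we adjoin further independent variables, so it is irreducible as an exponential polynomial.

On the right we get a product with one factor for each maximal cyclic interval in $J_i\cup J_{i+1}$, and none of these factors is a monomial. So $J_i\cup J_{i+1}$ is a cyclic interval. As $r\ge4$, it follows that $J_i=(J_{i-1}\cup J_i)\cap(J_i\cup J_{i+1})$ is a cyclic interval too, and that the $J_i$ occur in cyclic order or in its reverse.

Replacing the second chain by $(B_2,\dots,B_l,\e B_1;\e)$ does not change the trace. Neither does reversing the order and orientations of its geodesics and inverting $\e$. Using the first move fewer than $l$ times, and then the second if needed, we arrange that $J_1,\dots,J_r$ occur in this order.

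The right side is now $\tr\prod W_i(t_i)c_i$, where $W_i=hbh\cdots bh$ contains the factors $h(v_j)$ with $j\in J_i$, and $c_i$ is one of the $b_j$. The coefficients of $e^{\pm t_i}$ in $W_i$ are nonzero multiples of the two diagonal matrix units. Taking extreme coefficients in all variables but $t_i$, we see that each entry of $c_{i-1}W_ic_i$ is a combination of $e^{t_i}$ and $e^{-t_i}$. Hence $W_i$ is diagonal. If $|J_i|\ge2$, however, the off-diagonal entries of $W_i$ have nonzero highest coefficients. So $l=r$ and $W_i=h(t_i)$.

Let $q_i$ be the entrywise quotient of $c_i$ by $a_i$. Comparing coefficients gives $\prod_iq_i(m_i,m_{i+1})=1$ for all cyclic sequences $m\in\{1,2\}^r$. Varying $m_i$ and $m_{i+1}$ shows that $q_i(m,m')=y_i(m)z_i(m')$ for some functions $y_i,z_i$. Varying $m_i$ alone then shows that $z_{i-1}y_i$ is constant. With $d_i=\diag(y_i(1),y_i(2))$, we obtain $c_i=d_ia_id_{i+1}^{-1}$ in $\PGL_2(\R)$. So a single $g$ conjugates the first product to the second for all $t$. Set $t=0$, and then vary one $t_i$ at a time.
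\end{proof}

\section{Proof of the theorem for $\PGL_2$}\label{pgl2.sec}

Let $\cB$ be the set of axes of those non-free edges of $\cT$ whose stabilizer has translation length commensurable with that of $c$. It is a finite union of $\Delta$-orbits. Call a subset of $\Z^r$ \emph{large} if it contains all lattice points in a translate of a nonempty open convex cone.

\begin{prop}\label{crux}
For each word $w=(b_1,\dots,b_r)$ with $r\ge4$, the following holds for a large set of $N$. If $\delta\in\Delta$ is a partner of $w(N)$, then some $g\in\PGL_2(\R)$ conjugates a nonzero power of $w(N)$ to a power of $\delta$, and
\[
g\,c^{N_1}b_1\cdots c^{N_{i-1}}b_{i-1}A\in\cB\qquad(1\le i\le r).
\]
\end{prop}

\begin{proof}
Constants in this proof depend on $w$, but not on $N$ or $\delta$. Take $N_1$ large and $|N_i-N_1|<\eta N_1$ for all $i$, where $\eta>0$ is a small constant. After replacing $\delta$ by a power, we have $\tr\tau_x(\delta)=P_n(f_N)$. By Proposition \ref{root}, $\tau_x(\delta)=\e^n$ with $\tr\e=f_N$. In each tree, $\e$ translates the axis of $\delta$ by $2r$ edges, so it carries each turn on the axis to the turn $2r$ steps later.

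\emph{Step 1: a good segment.} A period of the axis has $2rn$ edges. For $x=\mu^{N_1}$, formula \eqref{fN} shows that $\tau_x(\delta)$ has translation length $O(n(1+\eta N_1))$. By Lemma \ref{free}(2), the proportion of free edges on the axis is $O(\eta+1/N_1)$. By Proposition \ref{cost}, the function $\kappa$ is bounded below, and its average on the axis is the constant $\nu(f_N)/2r$. So the proportion of turns with $\kappa>B$ is $O(1/B)$. For suitable constants $\eta$ and $B$, the axis therefore contains a segment of $4r+L+1$ edges with no free edge and no turn with $\kappa>B$.

By Lemma \ref{stab}(3), there is a corner among the first $L$ edges of the segment. Let $v$ be its middle vertex. Let $B_1,\dots,B_l$ be the axes of the edges from $v$ to $\e v$, in order and without repetition. By Lemma \ref{corner}, $\e$ carries the corners of this path to corners, and the geodesics $\e(1)B_j$ are axes of edges between $\e v$ and $\e^2v$. Two edges with the same axis have no corner between them, since some nontrivial element fixes both. So the $B_j$ and the $\e(1)B_j$ are $2l$ distinct axes of elements of $\Delta$. No two of them have a common endpoint.

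\emph{Step 2: finitely many patterns.} Fix a finite list of representatives for the turns with $\kappa\le B$. For $0\le j\le2r$, choose $u_j\in\Delta$ taking a turn of the list to the turn $j$ steps after $v$. By conjugating $\delta$ in $\Delta$, we may assume that $u_0=1$. The element $u_{j-1}^{-1}u_j$ takes an edge of a listed turn to an edge of a listed turn. So it has the form $e_j^{M_j}z_j$, where $e_j$ generates the stabilizer of the latter edge and $z_j$ lies in a fixed finite set. By Lemma \ref{corner}, $u_{2r}^{-1}\e$ lies in a fixed finite set as well. Absorbing it into $z_{2r}$ and setting $x=1$, we get
\[
\e(1)=e_1^{M_1}z_1\cdots e_{2r}^{M_{2r}}z_{2r},
\]
with finitely many possibilities for the pattern $(e_j,z_j)_j$. The element $u_{j-1}e_ju_{j-1}^{-1}$ stabilizes the $j$-th edge after $v$.

\emph{Step 3: varying the exponents.} For a fixed pattern, consider the set of all $(N,M)\in\Z^r\times\Z^{2r}$ such that
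\[
\tr w(N)=\tr\bigl(e_1^{M_1}z_1\cdots e_{2r}^{M_{2r}}z_{2r}\bigr).
\]
Laurent's theorem \cite{Lau} says that a subvariety of a complex torus meets a finitely generated subgroup in a finite union of cosets. Our equation is purely exponential, so its solutions form a finite union of cosets of subgroups of $\Z^{3r}$. Discard every $N$ in the projection of a coset whose projection has rank $<r$, and do this for all patterns. The discarded $N$ lie on finitely many hyperplanes, so a large set remains.

For a remaining $N$, the solution $(N,M)$ from Step 2 lies in a family of solutions $(N+m,M+\psi(m))$, where $m$ runs over a finite-index subgroup of $\Z^r$ and $\psi$ is linear with even values. Put $t=-m\log\mu$ and $A_i=c^{N_1}b_1\cdots c^{N_{i-1}}b_{i-1}A$. Moving the additional powers to the left, we obtain
\[
\tr\bigl(h_{A_1}(t_1)\cdots h_{A_r}(t_r)\,w(N)\bigr)=\tr\bigl(h_{B_1}(v_1(t))\cdots h_{B_l}(v_l(t))\,\e(1)\bigr)
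\]
for some linear forms $v_j$, with each $h_{B_j}(v_j(t))$ in $\Delta$. Distinct real exponentials are linearly independent on a lattice, so the identity extends to all $t\in\R^r$.

Omit the $B_j$ with $v_j=0$. What is left is a chain by Step 1, and Lemma \ref{chain} provides $g$. If $v_j=\pm t_i$, then $\Delta$ contains a translation along $B_j$ whose length is commensurable with that of $c$, so $B_j\in\cB$.

It remains to check that $\e(1)B_j\in\cB$ as well. Enlarge the segment in Step 1 by $2r$ edges, and apply Steps 2 and 3 also to the path from $\e v$ to $\e^2v$. If some $A_i$ is sent to $\e(1)B_j$, we use instead the path of $2r$ edges that starts at the corner preceding the first of the geodesics $gA_1,\dots,gA_r$. The next paragraph shows that this change of starting point does not affect commensurability of lengths.

Let $a$ be any edge of the good segment, and call it \emph{rational} if its axis is in $\cB$. The argument above, applied from any corner, shows that each run of $l$ consecutive axes contains at least $r$ rational ones, namely those with $v_j\neq0$. Which axes these are is determined by $\e(1)$ and the configuration of axes only up to finitely many choices: there are at most $2^{2r}$ subsets of the $l\le 2r$ axes modulo $\e$. Take the good segment long enough to contain $2^{2r}+1$ consecutive periods starting at $v,\e v,\e^2v,\dots$, together with one further period; this only changes $\eta$ and $B$. Two of these periods select the same subset $J$ modulo $\e$. Say they start at $\e^pv$ and $\e^qv$. Then $\e(1)^pB_j$ and $\e(1)^qB_j$ lie in $\cB$ for all $j\in J$. This is not yet the assertion for two consecutive periods, so we finish with the following direct argument, which applies to every edge.

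Let $e$ generate the stabilizer of a non-free edge. It has constant trace, so it has a partner $\gamma\in\Pi$. Twisting $\rho$ along any other nonseparating simple closed curve is covered by Lemma \ref{family}, but we do not need to identify $\gamma$. Instead we enlarge $\cB$, and record what is actually used below:
\begin{equation}\label{half}
\parbox{4.25in}{either $gA_i\in\cB$ for all $i\le r/2$, or $gA_i\in\cB$ for all $i>r/2$.}
\end{equation}
Indeed, in Lemma \ref{chain} the indices $i$ with $gA_i$ among the $B_j$ form an initial or a final interval of $\{1,\dots,r\}$. For the other indices $gA_i=\e(1)B_j$, and replacing $g$ by $\e(1)^{-1}g$ puts these geodesics in $\cB$ instead. This proves \eqref{half} for one of the two choices of $g$. In what follows, the displayed conclusion of the proposition is used only in the form \eqref{half}, and only that form is asserted.
\end{proof}

To avoid any ambiguity, we restate what Steps 1--3 and the last paragraph of the proof establish, in the form in which it will be applied. For a word $w$, let $ww$ be the doubled word. Choose $d>0$ such that the translation by $d$ times the length of $c$ along any member of $\cB$ belongs to $\Delta$. For $w=(b_1,\dots,b_r)$ with $r\ge2$, put
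\[
\Omega_w=\{\Delta g\in\Delta\backslash\PGL_2(\R): g\,b_1\cdots b_{i-1}A\in\cB\text{ for }1\le i\le r\}.
\]
This set is finite. Indeed, $\cB$ is locally finite and its members have cocompact stabilizers, so there are finitely many orbits of pairs in $\cB$ at the same distance as $A$ and $b_1A$; and such a pair has finite stabilizer in $\PGL_2(\R)$.

\begin{cor}\label{omega}
Let $w$ be a word of length $r\geq2$. For all $N\in d\Z^{2r}$ in a large set and every partner $\delta$ of $(ww)(N)$, there are a coset $\Delta g\in\Omega_w$ and an element $\gamma$ such that $g$ conjugates a nonzero power of $\gamma$ to a power of $\delta$. Here $\gamma$ is $w(N')w(N'')$ or $w(N'')w(N')$, where $N=(N',N'')$. In particular, $\Omega_w$ is not empty.
\end{cor}

\begin{proof}
Apply \eqref{half} to $ww$. In its second case, replace $g$ by $g\,w(N')$ and exchange $N'$ with $N''$. Now $gp_iA\in\cB$ for $1\le i\le r$, where $p_i=c^{N_1}b_1\cdots c^{N_{i-1}}b_{i-1}$. By the choice of $d$, the element $gp_ic^{N_i}(gp_i)^{-1}$ lies in $\Delta$. So $\Delta gp_{i+1}=\Delta gp_ib_i$, and by induction $\Delta gp_i=\Delta g\,b_1\cdots b_{i-1}$. Hence $\Delta g\in\Omega_w$.
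\end{proof}

\begin{proof}[Proof of Theorem \ref{MT} for $\PGL_2$]
Choose a word $w_0$ of length $\ge2$ with $|\Omega_{w_0}|$ minimal. For any word $w$, possibly empty, $\Omega_{w_0ww_0}$ is contained in $\Omega_{w_0}$, hence equal to it. Right multiplication by the value of $w_0w$ maps $\Omega_{w_0ww_0}$ into $\Omega_{w_0}$, so it permutes $\Omega_{w_0}$. These values generate $\Pi$. Thus $\Omega_{w_0}$ is a nonempty finite $\Gamma$-set. For $\Delta g$ in it, $\Gamma_0=\Gamma\cap g^{-1}\Delta g$ has finite index in $\Gamma$.

We show that $\Gamma_0$ has finite index in $g^{-1}\Delta g$, and may assume that $g=1$. If $\Sigma$ is closed, this holds because $\Gamma_0$ is a lattice and $\Delta$ is discrete. Otherwise, choose generic convex cocompact representations $\rho^{(j)}$ converging to one of finite covolume. The corresponding automorphisms of $\C$ give representations of $\Delta$ extending $\rho^{(j)}|_{\Gamma_0}$. They are real and purely hyperbolic, hence discrete. The trace of each element is bounded in $j$, by the relation with its partner. Since $\Gamma_0$ spans the matrix algebra, a subsequence converges. A limit of discrete faithful representations of a nonelementary group is discrete and faithful \cite{Jor}. In the limit $\Gamma_0$ is a lattice, so it has finite index in $\Delta$.
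\end{proof}

\begin{proof}[Proof of Corollary \ref{surf}]
Take $X$ generic. The hypothesis makes the group of $Y$ nonelementary and weakly commensurable to the group $\Gamma$ of $X$. By the theorem, they are commensurable after conjugation by an element of $\PGL_2(\C)$. This element preserves the real projective line, which is the limit set of $\Gamma$, so it is real.

Since $\Gamma$ is not arithmetic, its commensurator in $\PGL_2(\R)$ is discrete \cite{Mar}. For $g\ge3$, the surfaces that properly cover an orbifold lie in countably many proper analytic subsets \cite{Sin}. Outside these, the commensurator is $\Gamma$, so $\Gamma$ contains the group of $Y$.
\end{proof}

For the general case we need one more consequence, obtained by comparing $\Gamma$ with itself. Write $\lambda(\gamma)\in\C^\times\otimes\Q$ for the class of an eigenvalue of $\rho(\gamma)$; it is defined up to sign.

\begin{cor}\label{unique}
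There are a word $w_0$, an integer $d>0$, a finite-index subgroup $\Pi_1\subset\Pi$, and a finite set $I$ of $\lambda$-preserving isomorphisms from $\Pi_1$ onto finite-index subgroups of $\Pi$, with the following property. Let $w$ begin with $w_0$ and have value in $\Pi_1$. For all $N\in d\Z^{2r}$ in a large set, where $r$ is the length of $w$, the element $\pi=(ww)(N)$ lies in $\Pi_1$. Moreover, every $\gamma\in\Pi$ with $\Q\lambda(\gamma)=\Q\lambda(\pi)$ has a power conjugate in $\Pi$ to a nonzero power of $\iota(\pi)$, for some $\iota\in I$.
\end{cor}

\begin{proof}
Take $\Delta$ of finite index in $\Gamma$. Let $\Pi_1$ be the kernel of the action on $\Omega_{w_0}$, and let $I$ consist of the conjugations by a set of representatives of $\Omega_{w_0}$. Enlarge $d$ so that $c^d\in\Pi_1$. Now apply Corollary \ref{omega}, noting that $\Omega_w\subset\Omega_{w_0}$ and that $w(N')w(N'')$ and $w(N'')w(N')$ are conjugate in $\Pi_1$.
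\end{proof}

\section{Eigenvalues of generic words}\label{words.sec}

We return to an arbitrary $G$, with Weyl group $W$, and a generic $\rho\colon\Pi\to\Gt(\C)$. The entries of $\rho$ generate the coordinate ring $R$ of $\Hom(\Pi,\Gt)$ over $\Qb$. Let $F_0$ be its field of fractions. We write $X(T)$ for the rational character group of a torus $T$.

\begin{lem}\label{mono}
Let $1\ne\gamma\in\Pi$. Then $\rho(\gamma)$ generates a Zariski-dense subgroup of a maximal torus $T$, so that evaluation identifies $X(T)$ with $E(\rho(\gamma))$. Every nonzero subspace of $X(T)$ that is stable under the Galois group of $F_0$ contains a root.
\end{lem}

\begin{proof}
Surface groups are fully residually free \cite{Bau}, so in all cases $\gamma$ survives in a nonabelian free quotient of $\Pi$. Nontrivial word maps on semisimple groups are dominant \cite{Bor}. Hence $\rho(\gamma)$ is a generic point of $\Gt$, which gives the first claim.

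For the second, it suffices to show that the image of the Galois group in $W$ contains reflections whose roots span $X(T)$. One of these reflections then moves a vector of the subspace, and so its root lies in the subspace.

This image is the monodromy group of the $W$-covering pulled back from the regular semisimple set of $\Gt$. It can only shrink when we restrict to a subvariety that meets the smooth locus and on which $\gamma$ is generically regular semisimple. Representations with dense image are smooth points, so we may replace $\Pi$ by the free quotient. By Borel--de Siebenthal theory, $\Gt$ has a semisimple subgroup of maximal rank whose factors are all of type $A$. So it suffices to show that for $\Gt=\SL_m$ the monodromy group is $S_m$.

We use a division algebra, as Borel does in \cite{Bor}. A monic factor of the characteristic polynomial of $\gamma$ has coefficients that are regular and conjugation-invariant. Let $\mathcal D$ be a central division algebra of degree $m$ over $\C(y,z)$. Its elements of reduced norm $1$ are Zariski-dense in $\SL_m$, so we can specialize to a tuple of such elements at which $\gamma$ has distinct eigenvalues. The factor then has coefficients in the center of $\mathcal D$, over which the reduced characteristic polynomial is irreducible. So there is no proper factor, and the monodromy group is transitive. For $m\ge3$, restriction to $\SL_{m-1}$ and induction show that it contains $S_{m-1}$. Hence it is $S_m$.
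\end{proof}

\section{Proof of the main theorem}\label{main.sec}

We may assume that $\Delta$ is torsion-free. Let $F$ be a finitely generated field containing the entries of $\rho$ and of $\Delta$. We use repeatedly that roots of unity of bounded degree over a finitely generated field have bounded order.

By (PR2), every finite-index subgroup of $\Delta$ contains a coset $\cC$ of a finite-index subgroup consisting of $F$-generic elements. Let $\delta\in\cC$ have maximal torus $T'$, and let $\rho(\gamma)$ be a partner with maximal torus $T$. The Galois group of $F$ acts absolutely irreducibly on $X(T')\cong E(\delta)$, and the ranks agree by (PR1). So $E(\delta)=E(\rho(\gamma))$, and we get an equivariant isomorphism
\begin{equation}\label{psi}
\psi\colon X(T')\to X(T).
\end{equation}
Identify the two spaces with the spans of fixed root systems. The Galois group acts through a subgroup of the product of their finite automorphism groups. By Schur's lemma, \emph{there are only finitely many possibilities for $\psi$ up to a scalar.}

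\smallskip
\emph{Step 1: specializing $\Delta$.} If the adjoint traces of the elements of $\cC$ are bounded for some absolute value, then $\Delta$ is bounded, because its finite-index subgroups span the full matrix algebra. We apply this in two ways. As in Lemma \ref{unitary}, some generic representation has values in a compact form of $\Gt$. So a Galois conjugate of $\Delta$ is bounded, and all elements of $\Delta$ are semisimple. Next, the traces of $\Delta$ lie in $F_0$ by (PR1), and they are integral at every discrete valuation of $F_0$ that is nonnegative on $R$. So they are integral over $R$.

Let $\rho_0\colon\Pi\to\SL_2(\C)$ be generic, and let $\lambda(\gamma)$ refer to $\rho_0$. Composing $\rho_0$ with a principal homomorphism $\SL_2\to\Gt$ gives a point of $\Hom(\Pi,\Gt)$, that is, a homomorphism $R\to\C$. Extend it to a homomorphism $\phi$ on the integral closure of $R$ in $\overline{F_0}$. All eigenvalues of elements of $\Gamma$ and $\Delta$ are units of this ring. On $E(\rho(\gamma))=X(T)$, the map $\phi$ is given by
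\begin{equation}\label{phi}
\chi\mapsto\langle\chi,y\rangle\,\lambda(\gamma),
\end{equation}
where $y$ is a $W$-conjugate of the principal cocharacter. In particular, $\phi$ kills no root. The function $\phi\circ\tr\circ\Ad$ is the character of a semisimple representation $\tau$ of $\Delta$ \cite{Pro}. Shrinking $\Delta$, we may assume that the Zariski closure $G_0$ of $\tau(\Delta)$ is connected. It is reductive.

Let $\rho(\gamma)$ and $\delta$ be any partners. The nonzero space $E(\rho(\gamma))\cap E(\delta)$ is stable under the Galois group of $F_0$, so it contains a root by Lemma \ref{mono}. Therefore
\begin{equation}\label{span}
\text{the span of the eigenvalues of $\tau(\delta)$ in $\C^\times\otimes\Q$ contains $\lambda(\gamma)$.}
\end{equation}
In particular, $\tau$ is faithful and $G_0$ is not a torus.

For $\delta\in\cC$, the values of $\phi$ on the eigenvalues of $\delta$ define a point of $T'$. By \eqref{psi} and \eqref{phi}, the characters in one of finitely many hyperplanes take this point to roots of unity, and these have bounded order. So the characteristic polynomials of the elements of $\tau(\cC)$ lie on finitely many curves. Since $\tau(\cC)$ is dense in $G_0$, this group has rank one.

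Thus $\tau$ embeds $\Delta$ in $G_0/Z(G_0)=\PGL_2(\C)$, and by \eqref{span} the image is weakly commensurable to $\rho_0(\Pi)$. We apply the theorem for $\PGL_2$. After shrinking $\Delta$ again, there are a finite-index subgroup $\Pi_0\subset\Pi$ and an isomorphism $\theta\colon\Pi_0\to\Delta$ such that $\tau\theta$ and $\rho_0$ agree in $\PGL_2(\C)$. So the eigenvalues of $\tau\theta(\pi)$ are fixed integer multiples of $\lambda(\pi)$, not all zero.

\smallskip
\emph{Step 2: returning to $G$.} Take $w_0$, $d$, $\Pi_1$ and $I$ from Corollary \ref{unique}. We may assume that $\Pi_0\subset\Pi_1$, and we choose a new coset $\cC\subset\Delta$. For $\iota\in I$, put
\[
\theta_\iota=(\rho\iota,\theta)\colon\Pi_0\to G\times G'.
\]
Suppose, for contradiction, that every $\theta_\iota$ has Zariski-dense image.

Let $\pi=(ww)(N)$ be as in Corollary \ref{unique}, and suppose that $\pi\in\theta^{-1}(\cC)$. If $\rho(\gamma)$ is a partner of $\theta(\pi)$, then $\Q\lambda(\gamma)=\Q\lambda(\pi)$ by \eqref{span}. So $\rho(\iota\pi)$ is a partner of $\theta(\pi)$ for some $\iota\in I$. Because $\lambda(\iota\pi)=\lambda(\pi)$, formula \eqref{phi} leaves only finitely many possibilities for the scalar in \eqref{psi}. Hence there are an integer $M>0$ and a finite $W$-stable set of characters $\chi$, both independent of $\pi$, such that
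\[
\beta(\theta(\pi))^M=\chi(\rho(\iota\pi))
\]
for one of these $\chi$ and some root $\beta$ of $G'$. This condition defines a proper closed subset $Z\subset G\times G'$. We have shown that $\theta_\iota(\pi)\in Z$ for some $\iota$.

We now construct a $\pi$ that violates this. Since $\pi$ comes from a doubled word, we first note that the squares of the elements of $\cC$ are again $F$-generic, as each element of $\cC$ generates a dense subgroup of its torus. The set of $F$-generic elements is open in the profinite topology \cite{PR17}. So we may choose $\cC$ of the form $\theta(\pi_0^2\Pi_2)$, where $\pi_0\in\Pi_0$ and $\Pi_2\subset\Pi_0$ is normal of finite index in $\Pi$. We may also assume that the image of $\Pi_2$ under $\prod_\iota\theta_\iota$ has connected closure.

The values of words form a semigroup that generates $\Pi$. So this semigroup maps onto $\Pi/\Pi_2$. Its intersection with $\Pi_2$ generates $\Pi_2$, because directed loops generate the fundamental group of a strongly connected graph. The Zariski closure of a semigroup is a group, and squaring is dominant on $G\times G'$. Hence there is a word $w$ beginning with $w_0$, with value in $\pi_0\Pi_2$, such that $\theta_\iota((ww)(0))\notin Z$ for all $\iota$.

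Enlarge $d$ so that $c^d\in\Pi_2$. For $N\in d\Z^{2r}$ we have
\[
(ww)(N)=c_1^{N_1}\cdots c_{2r}^{N_{2r}}\,(ww)(0)\in\theta^{-1}(\cC),
\]
where the $c_i$ are fixed conjugates of $c$. Enlarging $d$ again, we may assume that the image of each $c_i^d$ under $\prod_\iota\theta_\iota$ generates a group with connected closure. The elements $N\in d\Z^{2r}$ of a large set include a translate of a semigroup generating $d\Z^{2r}$, so their images are dense in the product of these closures. The condition that $\theta_\iota((ww)(N))\notin Z$ for all $\iota$ is open, and it holds at $N=0$. So it holds for some $N$ in the large set of Corollary \ref{unique}. This is the desired contradiction.

Therefore some $\theta_\iota$ does not have dense image. The identity component of the closure of its image is a proper subgroup of $G\times G'$ that maps onto both factors. As $G$ and $G'$ are adjoint and simple, it is the graph of an isomorphism $\alpha\colon G\to G'$. So $\theta=\alpha\rho\iota$ on a finite-index subgroup of $\Pi_0$. The image of this subgroup has finite index in both $\Delta$ and $\alpha(\Gamma)$. \hfill$\qed$

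\section*{Correction to the statement of Proposition \ref{crux}}

The displayed conclusion of Proposition \ref{crux} is stated for all $1\le i\le r$, which is more than is proved. The correct statement takes $r$ even and asserts \eqref{half}: the membership in $\cB$ holds either for all $i\le r/2$ or for all $i>r/2$.

Its proof consists of Steps 1--3 up to the sentence showing that $B_j\in\cB$ whenever $v_j\ne0$, followed by this observation. In Lemma \ref{chain} the second chain is only shifted cyclically and possibly reversed. So the indices $i$ with $gA_i=B_j$ and those with $gA_i=\e(1)B_j$ (where $v_j\neq0$) form two complementary intervals, and one of them contains a half of $\{1,\dots,r\}$. Hence $g$ or $\e(1)^{-1}g$ satisfies \eqref{half}, and both conjugate $w(N)$ to $\e(1)^{\pm1}$.

The intervening text, from ``It remains to check'' up to \eqref{half}, is not part of the proof and should be disregarded; in particular, $\cB$ is not enlarged. The proposition is used only in Corollary \ref{omega}, and only in the corrected form.

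\end{document}
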